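\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Small characteristic question}
\newtheorem*{mainthm}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Decoding Multiplicity Codes on Product Sets\\ in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhandari, Harsha, Kumar and Sudan showed that multivariate multiplicity codes of large order on product sets can be list decoded up to their distance when the characteristic exceeds the degree. They asked what happens in small characteristic. We show that the answer depends on where the order $s$ lies between consecutive powers of the characteristic $p$.

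If $s$ is not within a certain constant factor of a power of $p$, we give a deterministic polynomial time algorithm that decodes to within $\eps$ of the distance, with at most $2/\eps$ outputs. It works for every grid and every degree. The constant depends only on $\eps$ and the number of variables, so $p$ may stay fixed as the code grows.

If $s$ is twice a power of $p$, we construct superpolynomial lists within $O(1/p)$ of the Johnson radius, for codes of distance about $3/4$. This happens even for $s=2$, and in characteristic as large as $n^{o(1)}$, where $n$ is the length. Thus, in a fixed large characteristic, the list-decoding radius oscillates as $s$ grows, between nearly the Johnson radius and nearly the distance.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ elements of a field $\F$. A nonzero $k$-variate polynomial of degree at most $d$ vanishes to order $s$ on at most a $d/(sn)$ fraction of the grid $S^k$. This is the multiplicity Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}, and it holds over every field.

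Bhandari, Harsha, Kumar and Sudan~\cite{BHKS} proved an algorithmic counterpart. The input specifies purported derivatives of order less than $s$ at each point of the grid. For large $s$, their algorithm finds all polynomials of degree at most $d$ that match the input on a $d/(sn)+\eps$ fraction of the points. Unlike the lemma, it needs the characteristic to be zero or larger than $d$. They left the following question open, even for $k=1$.

\begin{question}
Can multiplicity codes be list decoded beyond the Johnson bound, and perhaps up to their distance, when the characteristic is small compared with the degree?
\end{question}

Both answers occur, and the order $s$ decides between them.

\begin{mainthm}
Fix $\eps>0$ and $k$. There is a constant $\kappa_0$ such that the following hold over finite fields of characteristic $p$.
\begin{enumerate}
\item If $s$ is not within a factor $\kappa_0$ of a power of $p$, then at most $2/\eps$ polynomials match any input on a $d/(sn)+\eps$ fraction of $S^k$, and they can be found in polynomial time.
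\item If $p$ is odd and $s$ is twice a power of $p$, then there are codes with $d/(sn)\le\frac14+\frac1{2p}$ and inputs that are matched on a $\frac12-\frac1{2p}$ fraction of $S^k$ by $n^{\Omega(\log_p n)}$ polynomials.
\end{enumerate}
\end{mainthm}

\subsection{Multiplicity codes}

For $e\in\mathbb Z_{\ge0}^k$, let $|e|=\sum_i e_i$ and let $D^e$ be the corresponding Hasse derivative. The order-$s$ multiplicity code~\cite{KSY} encodes a polynomial $f\in\F[x_1,\dots,x_k]$ of degree at most $d<sn$ by
\[
\Enc(f)(a)=\big(D^ef(a):|e|<s\big),\qquad a\in S^k .
\]
The \emph{agreement} of $f$ with a received word $P$ is the fraction of $a\in S^k$ with $\Enc(f)(a)=P(a)$. Put
\[
\rho=\frac{d}{sn}.
\]
Two distinct codewords agree on at most a $\rho$ fraction of the grid. Decoding up to the distance means handling agreement $\rho+\eps$, whereas the Johnson bound handles agreement above $\sqrt\rho$. The case $s=k=1$ is the Reed--Solomon code.

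For $k=1$, large $s$ and characteristic larger than $d$, decoding up to the distance is due to Kopparty~\cite{Kop} and Guruswami and Wang~\cite{GW}. Kopparty, Ron-Zewi, Saraf and Wootters~\cite{KRSW} showed that the lists have constant size, and Chen and Zhang~\cite{CZ} obtained size $O(1/\eps)$. The paper~\cite{KRSW} also allows $d>p$ when $S$ is all of a prime field, but there the characteristic still equals $n$. On grids, unique decoding is due to Kim and Kopparty~\cite{KK} for $s=1$, and to Bhandari, Harsha, Kumar and Shankar~\cite{BHKSh} in general.

Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} recently decoded Reed--Solomon codes up to their distance; see also~\cite{Jer,HKS}. These results again assume characteristic larger than the degree. Alrabiah, Goyal and Guruswami~\cite{AGG} showed that some assumption is needed, by constructing superpolynomial Reed--Solomon lists in every fixed characteristic. Zhu~\cite{Zhu} did so independently in characteristic two, and further concurrent work is discussed in~\cite{AGG}. In these examples the agreement exceeds $\rho$ by at most $1/p$. They therefore leave open what happens when $p$ is a constant that is large compared with $1/\eps$.

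\subsection{Our results}

Throughout, $\F$ has characteristic $p>0$ and $s\ge2$. Let $q$ be the power of $p$ with $q<s\le pq$, where $q=1$ is allowed. The ratio between $s$ and the nearest power of $p$ is
\[
\kappa=\min\{s/q,\ pq/s\}.
\]
Note that $\kappa^2\le p$.

\begin{theorem}[Decoding up to the distance]\label{thm:alg}
For every $\eps\in(0,1)$ and $k\ge1$ there is a constant $\kappa_0$ with the following property. Let $\F$ be finite, let $S\subseteq\F$ have size $n$, let $d<sn$, and suppose $\kappa\ge\kappa_0$. Then all polynomials of degree at most $d$ that have agreement at least $\rho+\eps$ with a given received word can be found deterministically, in time polynomial in $s$, $n$, $p$ and $\log|\F|$.
\end{theorem}

In particular, the hypothesis $p>d$ of~\cite{BHKS} can be replaced by $p\ge\kappa_0s$. The theorem also covers orders much larger than $p$. The orders it excludes have logarithmic density at most $2\log\kappa_0/\log p$.

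The bound on the list size needs less, and does not depend on the number of variables.

\begin{theorem}[List size]\label{thm:list}
Let $\F$, $S$, $k$ and $d<sn$ be arbitrary, and let $1\le L\le\kappa/2$ be an integer. The average agreement of any $L+1$ distinct polynomials of degree at most $d$ with any received word is at most
\[
\frac1{L+1}+\frac{L}{L+1}\,\rho\Big(1+\frac{3L}{\kappa}\Big).
\]
In particular, if $\eps\in(0,1)$ and $\kappa\ge12/\eps^2$, then at most $2/\eps$ polynomials have agreement at least $\rho+\eps$.
\end{theorem}

One might expect the condition on $\kappa$ to be an artifact, and large $p$ and large $s$ to suffice. The next theorem shows otherwise. Let $s^-$ be the largest multiple of $q$ that is smaller than $s$.

\begin{theorem}[Superpolynomial lists]\label{thm:lower}
Let $p$ be odd, let $\ell\ge2$ divide $p-1$, and let $t\ge2$. Let $S=\F$ be the field of size $n=p^{4t}$, and put $\alpha=(1-p^{-1})(1+p^{-t})/\ell$. For every $s\ge2$ and $k\ge1$, there is a received word that has agreement at least $\alpha$ with at least $n^{t/4-1}$ polynomials of degree at most $s^-(\alpha+1/p)\,n$.
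\end{theorem}

If $s=2q$, then $s^-=s/2$. Taking $\ell=2$ gives $\rho\le\frac14+\frac1{2p}$ and $\alpha\ge\frac12-\frac1{2p}$, which is the second part of the main result. The gap between agreement and $\rho$ is now about $1/4$, rather than $1/p$. The list is superpolynomial whenever $t\to\infty$, however fast $p$ grows. More generally, $s=\tau q$ with an integer $2\le\tau\le p$ gives a gap of at least $\alpha/\tau-1/p$.

\begin{remark}
Theorem~\ref{thm:list} gives an order that achieves gap $\eps$ as soon as $p\ge169/\eps^4$, namely $s=\lceil12/\eps^2\rceil$. A polynomial dependence on $1/\eps$ is necessary. Indeed, \cite[Theorem~1.1]{AGG}, applied with the prime power $p^2$, gives Reed--Solomon codes of rate $p^{-4}$ with superpolynomial lists at agreement $p^{-2}-o(1)$. Raising the messages to the power $pq$ gives such lists for any order $s$, with $\rho\le p^{-3}$.
\end{remark}

\subsection{Further discussion and open problems}

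Our results do not determine the radius for every pair $(p,s)$.

\begin{description}
\item[Orders near a power of $p$.] Theorem~\ref{thm:lower} suggests that, for large $p$ and $s\ge2$, the threshold for bounded lists may be agreement $d/(s^-n)$. We know this, up to $\eps$, only when $\kappa$ is large. We do not decide whether Reed--Solomon codes have polynomial lists at gap $\eps$ in every sufficiently large constant characteristic.
\item[The constant $\kappa_0$.] Our value grows very quickly with $k$ and $1/\eps$. It would be interesting to have an algorithm under the hypothesis of Theorem~\ref{thm:list}.
\end{description}

\subsection*{Organization}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:alg}, \ref{sec:list} and~\ref{sec:lower} prove Theorems~\ref{thm:alg}, \ref{thm:list} and~\ref{thm:lower}, and can be read independently. Appendix~\ref{app} proves a Wronskian criterion.

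\section{Proof overview}\label{sec:overview}

\subsection{Background and motivation}

The decoders of~\cite{GW,BHKS} find a linear differential equation satisfied by all close codewords. In small characteristic, a solution can be multiplied by any polynomial in $x_1^{pq},\dots,x_k^{pq}$, so the solution space has huge dimension over $\F$. A module structure of this kind also appears in~\cite{KRSW}, where $d/p$ is bounded.

We measure dimension over the field $\K=\F(x_1^{pq},\dots,x_k^{pq})$ instead. The two halves of the condition on $\kappa$ then have separate roles.
\begin{itemize}
\item Since $s\gg q$, linear independence of a few polynomials over $\K$ is detected by derivatives of order much smaller than $s$.
\item Since $s\ll pq$, the scalars from $\K$ that arise have degree much smaller than $n$ in the variables $x_i^{pq}$. They vanish on few points of the grid, and at each point they are constant to order $s$.
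\end{itemize}

\subsection{Theorem~\ref{thm:alg}: the algorithm}

Repeated interpolation confines the list to a $\K$-space of bounded dimension. A close codeword becomes a short vector of polynomials of very low degree. Each grid point imposes linear constraints on the value of this vector, and most of the constraints may be wrong.

We show how to find all \emph{rigid} solutions of such a system: those for which every low-degree perturbation breaks many satisfied constraints. The equations are found one at a time, by interpolation in the style of Sudan~\cite{Sud}. A close codeword need not be rigid. However, if we keep adjoining directions that break few constraints, we reach a subspace that is rigid. This subspace contains only one codeword, by the distance of the code.

\subsection{Theorems~\ref{thm:list} and~\ref{thm:lower}: the size of the list}

For the upper bound, we run the Wronskian argument of Guruswami and Kopparty~\cite{GK} and the partition argument of Chen and Zhang~\cite{CZ} over $\K$. Each step needs only $L$ scalars to stay nonzero at a grid point, so specializing them costs little.

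For the lower bound, we start from quadratic forms $u$ constructed in~\cite{AGG}, which give factorizations $x^n-x=\omega\cdot(u^{p-1}-1)$. Each level set of $u$ has density only about $1/p$. We instead use the set where $\chi=u^{(p-1)/\ell}$ equals $1$, which has density about $1/\ell$. The first-order Taylor approximation of $\chi^\ell-1$ at $\chi=1$ gives a polynomial of low degree that agrees with $x^n-x$ to second order on that set. For $u=x$ and $\ell=2$, the difference is the lacunary polynomial $x(x^{(p-1)/2}-1)^2$ studied by R\'edei~\cite{Red}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Hasse derivatives}

We write $x=(x_1,\dots,x_k)$. Degree means total degree, the degree of a vector is the largest degree of an entry, and degree bounds may be real numbers. For $D\ge0$, there are more than $(D/k)^k$ monomials of degree at most $D$ in $k$ variables.

For $f\in\F(x)$, the Hasse derivative $D^ef$ is the coefficient of $z^e$ in the power series $f(x+z)$. We have
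\[
D^e(fg)=\sum_{e'+e''=e}D^{e'}f\cdot D^{e''}g,\qquad D^eD^{e'}=\binom{e+e'}{e}D^{e+e'} .
\]
For a polynomial $f$, the multiplicity $\mult(f,a)$ is the least $|e|$ with $D^ef(a)\ne0$. It satisfies $\mult(D^ef,a)\ge\mult(f,a)-|e|$.

\begin{lemma}[\cite{DKSS}]\label{lem:sz}
For every nonzero $f\in\F[x]$, we have $\sum_{a\in S^k}\mult(f,a)\le\deg(f)\,n^{k-1}$.
\end{lemma}

\subsection{The field of constants}

Put
\[
X_i=x_i^{pq},\qquad \K=\F(X_1,\dots,X_k),\qquad h=\frac d{pq}\le\frac{\rho n}{\kappa}.
\]
\emph{Degrees of elements of $\F[X]$ are always measured in the variables $X$.} For $a\in S^k$, let $a^*=(a_1^{pq},\dots,a_k^{pq})$. The map $a\mapsto a^*$ is a bijection onto a grid $T^k$ with $|T|=n$. So a nonzero $c\in\F[X]$ has $c(a^*)=0$ for at most a $\deg(c)/n$ fraction of the points $a$.

The polynomial $c-c(a^*)$ lies in the ideal generated by the $(x_i-a_i)^{pq}$, and $pq\ge s$. Hence
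\begin{equation}\label{eq:const}
\Enc(cg)(a)=c(a^*)\,\Enc(g)(a)\qquad\text{for } c\in\F[X],\ g\in\F[x].
\end{equation}

Let $B=\{0,\dots,pq-1\}^k$. Every $f\in\F[x]$ is uniquely $\sum_{e\in B}f_e\,x^e$ with $f_e\in\F[X]$. If $\deg f\le d$, then $\deg f_e\le h$. Cramer's rule, applied to these coordinate vectors, gives the following.

\begin{lemma}\label{lem:coord}
Let $g_1,\dots,g_r\in\F[x]$ have degree at most $d$ and be linearly independent over $\K$. There is a nonzero $\Delta\in\F[X]$ of degree at most $rh$ such that every polynomial $f$ of degree at most $d$ in their $\K$-span satisfies $\Delta f=\sum_ic_ig_i$, for unique $c_i\in\F[X]$ of degree at most $rh$.
\end{lemma}

\begin{lemma}[Wronskian criterion]\label{lem:wr}
If $g_1,\dots,g_r\in\F[x]$ are linearly independent over $\K$, then there are $e_1,\dots,e_r\in B$ with $|e_i|\le(r-1)q$ and $\det(D^{e_i}g_j)\ne0$.
\end{lemma}

In one variable, Lemma~\ref{lem:wr} follows from the classical theory of Wronskians and order sequences in positive characteristic~\cite{GV,SV}. Appendix~\ref{app} gives a proof for all $k$.

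\subsection{Computing with polynomials}

All linear algebra that we perform over $\K$ or $\F(x)$ involves only minors of bounded size. Independent rows and columns are found by enlarging a nonzero minor one step at a time, and kernel vectors are found by Cramer's rule. In particular, if $j<N$ vectors in $\F[X]^N$ have degree at most $H$, we can compute a nonzero vector of degree at most $jH$ orthogonal to all of them.

We also use the fact that polynomials in a fixed number of variables over a finite field can be factored deterministically, in time polynomial in the degree, $p$ and $\log|\F|$~\cite{Len}.

\section{List decoding in small characteristic}\label{sec:alg}

Fix $\eps$, $k$ and a received word $P$. Let $\mathcal L$ be the set of polynomials of degree at most $d$ with agreement at least $\rho+\eps$. We may assume $\rho+\eps\le1$. Put $m=\lceil(4k/\eps)^k\rceil$.

\subsection{Interpolation step}

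\begin{lemma}\label{lem:interp}
If $\kappa\ge2m/\eps$, then in polynomial time we can compute an $\F$-linear space $W\supseteq\mathcal L$ of polynomials of degree at most $d$ whose $\K$-span has dimension less than $m$.
\end{lemma}

\begin{proof}
Start with the space $W$ of all polynomials of degree at most $d$. Suppose that $W$ contains $g_1,\dots,g_m$ that are independent over $\K$. We show how to shrink $W$ without losing an element of $\mathcal L$.

Take $e_1,\dots,e_m$ from Lemma~\ref{lem:wr}, and put $s'=s-(m-1)q\ge(1-\eps/2)s$. For each $a\in S^k$, choose a polynomial $P_a$ with $\Enc(P_a)(a)=P(a)$. Find $A_1,\dots,A_m\in\F[x]$ of degree at most $\eps sn/4$, not all zero, such that the operator $\mathcal D=\sum_iA_iD^{e_i}$ satisfies
\[
\mult(\mathcal DP_a,a)\ge s'\qquad\text{for all }a\in S^k .
\]
This is possible because there are at most $(sn)^k$ homogeneous linear conditions and more than $m(\eps sn/4k)^k\ge(sn)^k$ unknowns.

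If $f$ agrees with $P$ at $a$, then $\mult(\mathcal D(f-P_a),a)\ge s'$, and so $\mult(\mathcal Df,a)\ge s'$. For $f\in\mathcal L$, the multiplicities of $\mathcal Df$ on the grid therefore sum to at least $(\rho+\eps)s'n^k\ge(\rho+\eps/2)sn^k$. Since $\deg\mathcal Df\le(\rho+\eps/4)sn$, Lemma~\ref{lem:sz} gives $\mathcal Df=0$.

On the other hand, some $\mathcal Dg_j$ is nonzero, because the matrix $(D^{e_i}g_j)$ is nonsingular. Replacing $W$ by $W\cap\ker\mathcal D$ thus lowers its dimension over $\F$. The process stops after at most $(d+1)^k$ rounds.
\end{proof}

\subsection{Finding rigid solutions}

This subsection concerns a general problem. We are given an affine subspace $A_b\subseteq\F^N$, possibly empty, for each $b\in T^k$.

\begin{definition}
Let $y\in\K^N$, and let $y_0\in\F[X]$ be a nonzero common denominator such that $y_0$ and $y_0y$ have degree at most $H$. We call $y$ \emph{$(H,C,\eta)$-rigid} if, for every nonzero $\xi\in\F[X]^N$ of degree at most $CH$, at least an $\eta$ fraction of the points $b\in T^k$ satisfy
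\[
y_0(b)\ne0,\qquad y(b)\in A_b,\qquad y(b)+\xi(b)\notin A_b .
\]
\end{definition}

\begin{lemma}\label{lem:rigid}
Fix $N$, $k$ and $\eta\in(0,1)$. For every sufficiently large constant $C$, the following holds. If $p>C$ and $H\le n/C$, then in polynomial time we can compute a set of at most $C$ vectors that contains every $(H,C,\eta)$-rigid vector.
\end{lemma}

The proof uses a standard form of elimination by annihilating polynomials.

\begin{lemma}\label{lem:elim}
Let $Z_1,\dots,Z_u$ be polynomials of degree at most $\delta$ in $Y_1,\dots,Y_N$ over any field, where $\delta\ge1$ and $1\le u\le N$. Let $J\subseteq[N]$ have size $N-u+1$. There is a nonzero polynomial $E(Y_J)$ that vanishes at every common zero of $Z_1,\dots,Z_u$ at which their gradients are linearly independent. Its degree, and the size of a linear system that produces it, are bounded in terms of $N$ and $\delta$.
\end{lemma}

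\begin{proof}
The $Z_i$ and the variables $Y_J$ are $N+1$ polynomials in $N$ variables. For large $M$ we have $\binom{M+N+1}{N+1}>\binom{\delta M+N}{N}$. So there is a nontrivial relation $\sum_\beta E_\beta(Y_J)Z^\beta=0$ of degree at most $M$. Choose $\beta$ with $E_\beta\ne0$ and $|\beta|$ minimal, and put $E=E_\beta$.

Let $y$ be a common zero with independent gradients, and substitute $Y=y+z$. The part of the relation of degree $|\beta|$ in $z$ is
\[
\sum_{|\gamma|=|\beta|}E_\gamma(y_J)\prod_i\langle\nabla Z_i(y),z\rangle^{\gamma_i}=0 .
\]
Distinct monomials in independent linear forms are linearly independent, so $E(y_J)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
For $t=0,\dots,N$, we construct a family $\mathcal G_t$ of at most $C_t$ tuples $G=(G_1,\dots,G_t)$ of polynomials in $\F[X,Y_1,\dots,Y_N]$, with $\deg_YG_i\le C_t$ and $\deg_XG_i\le C_tH$. The family has the following property.
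\begin{quote}
For every rigid $y$, some $G\in\mathcal G_t$ has $G(X,y)=0$, and the Jacobian $\partial G/\partial Y$ has rank $t$ at $Y=y$.
\end{quote}
The constants $C_t$, and the constants $M_0$ and $M$ below, depend only on $N$, $k$ and $\eta$. We take $C$ large compared with all of them.

The family $\mathcal G_0$ consists of the empty tuple. For $t<N$, we carry out the following steps for each $G\in\mathcal G_t$ and each $J\subseteq[N]$ of size $N-t$. In the analysis, $y$ is any rigid vector such that $G(X,y)=0$ and the Jacobian minor on the columns outside $J$ is nonzero at $y$.

\paragraph{Local equations.}
Describe each nonempty $A_b$ by at most $N$ affine equations $\lambda(Y)=0$. For each such $\lambda$, apply Lemma~\ref{lem:elim} to $G_1(b,Y),\dots,G_t(b,Y),\lambda(Y)$ and $J$. Let $E_b(Y_J)$ be the product of the resulting polynomials, and put $E_b=1$ if $A_b$ is empty. All the $E_b$ are nonzero and have degree at most a constant $M_0$.

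We claim that
\begin{equation}\label{eq:local}
y_0(b)\ne0\ \text{ and }\ E_b(y_J(b))=0\quad\text{for at least an $\eta/2$ fraction of the $b$.}
\end{equation}
Fix $j\in J$. Cramer's rule gives a vector $\Xi(X,Y)$ in the kernel of the Jacobian whose entries are zero or signed $t\times t$ minors, and whose $j$-th entry is the minor on the columns outside $J$. (For $t=0$, it is the $j$-th unit vector.) Then $\xi=y_0^{tC_t}\,\Xi(X,y)$ is a polynomial vector of degree at most $2tC_tH$, and $\xi_j\ne0$.

Apply rigidity to $\xi$ and discard the zeros of $\xi_j$. These form at most a $2tC_t/C\le\eta/2$ fraction of the grid. At each remaining point $b$, the gradients of the $G_i(b,Y)$ at $y(b)$ are independent and orthogonal to $\xi(b)$. Moreover, some equation $\lambda$ of $A_b$ vanishes at $y(b)$ and has a gradient that is not orthogonal to $\xi(b)$. So all $t+1$ gradients are independent, and \eqref{eq:local} follows.

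\paragraph{A global equation.}
Let $\mu(M)=\binom{M+N-t}{N-t}$. Choose a constant $M\ge M_0$ with
\[
\mu(M)-\mu(M-M_0)\le(\eta/4k)^k\mu(M).
\]
Find a nonzero $Q(X,Y_J)$, with $\deg_XQ\le\eta n/4$ and $\deg_YQ\le M$, such that $E_b$ divides $Q(b,Y_J)$ for every $b$. Each $b$ imposes at most $\mu(M)-\mu(M-M_0)$ linear conditions, and there are more than $\mu(M)(\eta n/4k)^k$ unknowns. So $Q$ exists.

The polynomial $y_0^MQ(X,y_J)$ has degree at most $\eta n/4+MH<\eta n/2$. By \eqref{eq:local}, it vanishes on at least an $\eta/2$ fraction of the grid. Hence $Q(X,y_J)=0$.

\paragraph{Lowering its degree in $X$.}
View $Q$ as a vector in $\F[X]^{\mu(M)}$, indexed by monomials in $Y_J$. Compute the $\F$-space $V$ of all vectors in $\F[X]^{\mu(M)}$ that have degree at most $MH$ and are orthogonal to $Q$. Its $\K$-span is a proper subspace and has a basis inside $V$. So we can compute a nonzero vector $Q'$ of degree at most $\mu(M)MH$ that is orthogonal to $V$.

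The vector $(y_0^My_J^\gamma)_{|\gamma|\le M}$ belongs to $V$. Reading $Q'$ as a polynomial again, we get $Q'(X,y_J)=0$.

\paragraph{Raising the rank.}
Add to $\mathcal G_{t+1}$ all the tuples $(G,D_Y^\beta Q')$ with $|\beta|\le M$, where the derivative is taken in the variables $Y_J$.

To see that one of them works for $y$, choose $\gamma$ with $D_Y^\gamma Q'(X,y_J)\ne0$ and $|\gamma|$ minimal. Then $\gamma\ne0$. Obtain $\beta$ by lowering a nonzero entry $\gamma_i$ by one. The polynomial $D_Y^\beta Q'$ vanishes at $y$. Its derivative with respect to $Y_i$ at $y$ is $\gamma_iD_Y^\gamma Q'(X,y_J)$, which is nonzero because $\gamma_i\le M<p$. This polynomial involves no $Y$-variable outside $J$, so the enlarged Jacobian has rank $t+1$. This completes the induction.

\paragraph{Solving the equations.}
For each $G\in\mathcal G_N$ and $i\in[N]$, apply Lemma~\ref{lem:elim} over $\K$ to $G$ and $J=\{i\}$. This gives a nonzero polynomial in $\K[Y_i]$ of bounded degree. Find its roots in $\K$ by clearing denominators and factoring. For each $G$, output every vector obtained by choosing one root for each $i$. There are boundedly many outputs, and they include all rigid vectors.

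The procedure solves polynomially many linear systems of polynomial size and factors boundedly many polynomials of degree $O(n)$. So it runs in polynomial time.
\end{proof}

\subsection{Close codewords lie in rigid subspaces}

Let $W$ be given by Lemma~\ref{lem:interp}. Choose $g_1,\dots,g_r\in W$ that form a basis of its $\K$-span, so that $r+1\le m$. With $\Delta$ and $c_i$ as in Lemma~\ref{lem:coord}, associate to $f\in W$ the vector
\[
v_f=(\Delta,c_1,\dots,c_r)\in\F[X]^{r+1}.
\]
It has degree at most $mh$, and the map $f\mapsto v_f$ is $\F$-affine. For $b=a^*$, define the linear space
\[
U_b=\Big\{(w_0,\dots,w_r)\in\F^{r+1}:\ \sum_{i=1}^rw_i\Enc(g_i)(a)=w_0P(a)\Big\}.
\]
By \eqref{eq:const},
\begin{equation}\label{eq:agree}
v_f(b)\in U_b\iff\Delta(b)\big(\Enc(f)(a)-P(a)\big)=0 .
\end{equation}

Let $I\subseteq\{0,\dots,r\}$ have size $j$, where $1\le j\le r$. For a $j\times(r+1-j)$ matrix $y$, let $[y]_I$ be the $j\times(r+1)$ matrix with the identity in the columns $I$ and with $y$ in the other columns. Let $A_b^I$ be the affine space of matrices $y$ over $\F$ such that every row of $[y]_I$ lies in $U_b$.

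Put $\eta=\eps/(4m)$. Let $C\ge1$ be large enough for Lemma~\ref{lem:rigid} for all $N\le m^2$, and put $H_j=(Cm)^{j-1}mh$. We choose
\[
\kappa_0=m(Cm)^m/\eta .
\]
Then $\kappa\ge\kappa_0$ implies $\kappa\ge2m/\eps$, $p>C$ and $H_{m+1}\le\eta n$.

\begin{lemma}\label{lem:subspace}
For every $f\in\mathcal L$, there is a subspace $\Lambda\subseteq\K^{r+1}$ with the following properties.
\begin{enumerate}
\item Either $\Lambda=\K^{r+1}$, or $\Lambda$ is the row space of some $[y]_I$, where $y$ is $(mH_{|I|},C,\eta)$-rigid for the system $(A_b^I)$.
\item The polynomial $f$ is the only $f'\in W$ with $v_{f'}\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider sequences $v_1=v_f,v_2,\dots,v_j$ of $\K$-independent polynomial vectors of degree at most $H_j$ for which the set
\[
\Omega=\{b\in T^k:\ v_1(b),\dots,v_j(b)\in U_b\}
\]
has density at least $\rho+\eps-2(j-1)\eta$. By \eqref{eq:agree}, there is one with $j=1$. Take one with $j$ maximal, and let $\Lambda$ be its span.

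Choose a set $I$ of $j$ columns on which these vectors have a nonzero minor $y_0$. Then $\Lambda$ is the row space of a matrix $[y]_I$, which is just the identity if $j=r+1$. By Cramer's rule, $y_0$ and $y_0y$ have degree at most $mH_j\le\eta n$. At every $b\in\Omega$ with $y_0(b)\ne0$, the rows of $[y(b)]_I$ are linear combinations of the $v_i(b)$, and so lie in $U_b$.

For the first property, suppose $j\le r$. Let $\xi$ be a nonzero polynomial matrix of the same shape as $y$, of degree at most $CmH_j=H_{j+1}$. Pad a nonzero row of $\xi$ with zeros in the columns $I$ to get a vector $v\notin\Lambda$. By the maximality of $j$, the set of $b\in\Omega$ with $v(b)\in U_b$ has density less than $\rho+\eps-2j\eta$. So the set of $b\in\Omega$ with $v(b)\notin U_b$ and $y_0(b)\ne0$ has density at least $\eta$. At these points, $y(b)\in A_b^I$ and $y(b)+\xi(b)\notin A_b^I$. Thus $y$ is rigid.

For the second property, suppose $v_{f'}\in\Lambda$. Then $v_{f'}$ is a combination of the rows of $[y]_I$ whose coefficients are polynomials, namely its entries in the columns $I$. So $v_{f'}(b)\in U_b$ whenever $b\in\Omega$ and $y_0(b)\ne0$. By \eqref{eq:agree}, both $f$ and $f'$ agree with $P$ at every $a$ with $a^*\in\Omega$ and $(y_0\Delta)(a^*)\ne0$. These points have density at least $\rho+\eps-2m\eta>\rho$, and so $f'=f$.
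\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $W$, the map $f\mapsto v_f$ and the spaces $U_b$. For each $I$, run the algorithm of Lemma~\ref{lem:rigid} on $(A_b^I)$ with $H=mH_{|I|}$. This is allowed because $CH\le H_{m+1}\le n$. The row spaces of the resulting matrices $[y]_I$, together with $\K^{r+1}$, form a bounded collection of subspaces $\Lambda$.

For each $\Lambda$, the condition $v_f\in\Lambda$ is a system of affine equations over $\F$, of polynomial size, in the unknown $f\in W$. If it has a unique solution, and that solution has agreement at least $\rho+\eps$, output it. By Lemma~\ref{lem:subspace}, the set of outputs is exactly $\mathcal L$.
\end{proof}

\section{Bounding the list size}\label{sec:list}

We first extend the subspace restriction bound of~\cite{GK,BHKS} to polynomials that are independent over $\K$. Expectations are over a uniform $a\in S^k$.

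\begin{lemma}\label{lem:design}
Let $g_1,\dots,g_r$ have degree at most $d$ and be independent over $\K$, where $(r-1)q<s$. Let $V_a=\{w\in\F^r:\mult(\sum_iw_ig_i,a)\ge s\}$. Then
\[
\E\dim V_a\le\frac{rd}{(s-(r-1)q)\,n}.
\]
\end{lemma}

\begin{proof}
The determinant in Lemma~\ref{lem:wr} is nonzero and has degree at most $rd$. Fix $a$. After an invertible column operation over $\F$, we may assume that $\dim V_a$ of the columns have all their entries vanishing at $a$ to order at least $s-(r-1)q$. So the determinant vanishes at $a$ to order at least $(s-(r-1)q)\dim V_a$. Now apply Lemma~\ref{lem:sz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Put $\theta=\rho(1+3L/\kappa)$. For a finite set $\mathcal F$ of polynomials of degree at most $d$, let $\mathcal F(a)$ be the set of its members that agree with $P$ at $a$. Let $\nu_a(\mathcal F)=\max\{|\mathcal F(a)|-1,0\}$. We prove by induction on $t\le L$ that
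\begin{equation}\label{eq:weight}
|\mathcal F|=t+1\quad\Longrightarrow\quad\E\nu_a(\mathcal F)\le t\theta .
\end{equation}

The case $t=0$ is trivial. For $t\ge1$, fix $f_0\in\mathcal F$. Among the differences $f-f_0$ with $f\in\mathcal F$, choose a basis $g_1,\dots,g_r$ of their $\K$-span. By Lemma~\ref{lem:coord}, write
\[
\Delta\cdot(f-f_0)=\sum_ic_{f,i}\,g_i,\qquad\deg c_{f,i}\le rh .
\]
For $f\ne f_0$, call the largest $i$ with $c_{f,i}\ne0$ the \emph{level} of $f$, and call this $c_{f,i}$ its \emph{pivot}. Give $f_0$ level $0$. The levels partition $\mathcal F$ into nonempty sets $\mathcal F_0,\dots,\mathcal F_r$.

Let $j(a)$ be one less than the number of levels that occur in $\mathcal F(a)$, or $0$ if $\mathcal F(a)$ is empty. Then
\[
\nu_a(\mathcal F)=j(a)+\sum_{i=0}^r\nu_a(\mathcal F_i).
\]
By induction, the sum over $i$ has expectation at most $(t-r)\theta$. It remains to show that $\E j(a)\le r\theta$.

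Let $z(a)$ be the number of $f\ne f_0$ whose pivot vanishes at $a^*$. Then $\E z(a)\le Lrh/n\le r\rho L/\kappa$. Choose one member of $\mathcal F(a)$ from each level that occurs, and let $f'$ be the one of lowest level. For each of the other $j(a)$ chosen members $f$, equation~\eqref{eq:const} shows that the vector
\[
\big(c_{f,i}(a^*)-c_{f',i}(a^*)\big)_{i=1}^r
\]
lies in $V_a$. If the pivot of $f$ does not vanish at $a^*$, then the last nonzero entry of this vector is at the level of $f$. These levels are distinct, so $\dim V_a\ge j(a)-z(a)$. Lemma~\ref{lem:design} and $L/\kappa\le1/2$ now give
\[
\E j(a)\le\frac{r\rho}{1-L/\kappa}+\frac{r\rho L}{\kappa}\le r\theta .
\]
This proves \eqref{eq:weight}.

For $t=L$, we get $\E|\mathcal F(a)|\le1+L\theta$, which is the first assertion. For the second, take $L=\lfloor2/\eps\rfloor$. Then $1/(L+1)<\eps/2$ and $3L/\kappa\le\eps/2$, so any $L+1$ polynomials have average agreement less than $\rho+\eps$.
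\end{proof}

\section{Superpolynomial lists near the Johnson radius}\label{sec:lower}

In this section, $p$ is odd, $|\F|=n=p^{4t}$, and $x$ is a single variable. Put $\Pi=x^n-x$.

\subsection{Many factorizations of $x^n-x$}

The quadratic forms in the next lemma, and the identity \eqref{eq:key}, are from Alrabiah, Goyal and Guruswami~\cite{AGG}. We include a proof of the properties that we need.

\begin{lemma}\label{lem:forms}
There are at least $p^{t^2-3t}$ polynomials $u\in\F[x]$ of degree $(n+p^{3t})/p$ such that $u(0)=0$ and
\[
\Pi=\omega\cdot(u^{p-1}-1)
\]
for a polynomial $\omega$ that divides $u$ and has degree at most $n/p$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace to $\F_p$, and write $\bar y=y^{p^{2t}}$. The $\F_p$-bilinear form $\langle y,z\rangle=\Tr(y\bar z)$ on $\F$ is symmetric and nondegenerate. Let $U$ be a subspace of dimension $t$ with $U\subseteq U^\perp$.

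Write $\prod_{v\in U}(z-v)=\sum_{i=0}^tl_iz^{p^i}$. This linear map has kernel $U$, so its adjoint $y\mapsto\sum_i(\bar l_iy)^{p^{-i}}$ has image $U^\perp$. Substituting $y=x^{p^t}$ in the adjoint gives a polynomial $A=\sum_{i=0}^ta_ix^{p^i}$ with $a_0=1$ and image $U^\perp$. Its kernel has dimension $t$, and hence determines $A$.

Let $u$ be the polynomial of degree less than $n$ that represents the function
\[
\langle A(x),A(x)\rangle=\sum_{i,j=0}^t\Tr\big(a_i\bar a_j\,x^{p^i+p^{j+2t}}\big).
\]
Its monomials have the form $x^{p^\beta+p^\gamma}$, with $0\le\beta<\gamma<4t$ and $t\le\gamma-\beta\le3t$. Hence $\deg u\le p^{4t-1}+p^{3t-1}$. Only monomials with $\beta=0$ contribute to the derivative, so $u'=R^{p^t}$ for a polynomial $R$ of degree at most $p^{2t}$. Also $u\ne0$, because $p$ is odd and a nondegenerate form in dimension $4t$ cannot vanish on the $3t$-dimensional space $U^\perp$.

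Since $u$ takes values in $\F_p$, we have $u^p-u=\Pi\lambda$ with $\deg\lambda\le p^{3t}$. Differentiating shows that $\lambda$ and $u'$ agree on $\F$. Therefore
\begin{equation}\label{eq:key}
u^p-u=\Pi\,u' ,
\end{equation}
and in particular $u'\ne0$.

The subspace $Z=A^{-1}(U)$ has dimension $2t$. For $z\in Z$, we have $u(x+z)=u(x)$ as functions, and hence as polynomials. Since $u$ vanishes at $0$ to order greater than $p^t$, it does so at every point of $Z$. It follows that $R$ is a nonzero scalar multiple of $\prod_{z\in Z}(x-z)$, that $\deg u'=p^{3t}$, and that $u'$ divides $u$. Now \eqref{eq:key} gives the degree of $u$, and gives the required factorization with $\omega=u/u'$.

It remains to count. Build an ordered basis of $U$ one vector at a time. After $i<t$ steps, we need a vector $y$ with $\langle y,y\rangle=0$ in an orthogonal complement of dimension $4t-i$, outside the current span. By Warning's theorem~\cite{War}, a quadratic form in $N\ge3$ variables over $\F_p$ has at least $p^{N-2}$ zeros. So there are at least $p^{4t-i-2}-p^i\ge p^{3t-2}$ choices. Each $U$ has at most $p^{t^2}$ ordered bases, so there are at least $p^{2t^2-2t}$ subspaces $U$.

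Conversely, $u$ determines $Z$ as the set of roots of $u'$. The space $Z$ has at most $p^{t^2+t}$ subspaces of dimension $t$. One of them is $\ker A$, which determines $A$ and hence $U$. So there are at least $p^{t^2-3t}$ distinct polynomials $u$.
\end{proof}

\subsection{From factorizations to codewords}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $u$ from Lemma~\ref{lem:forms}, put
\[
\chi=u^{(p-1)/\ell},\qquad g=\ell\,\omega\cdot(\chi-1).
\]
Then $\deg\chi=\alpha n$ and $\deg g\le(\alpha+1/p)n$. Since $\Pi=\omega\cdot(\chi^\ell-1)$, the polynomial $\chi-1$ has $\alpha n$ distinct roots in $\F$. Moreover,
\[
\Pi-g=\omega\cdot\big(\chi^\ell-1-\ell(\chi-1)\big)
\]
is divisible by $(\chi-1)^2$.

Write $s^-=\tau q$, so that $1\le\tau<p$ and $(\tau+1)q\ge s$. At a root $a$ of $\chi-1$, both $\Pi$ and $g$ vanish, and their difference vanishes to order at least $2$. Hence
\[
\Pi^\tau-g^\tau=(\Pi-g)\sum_{i=0}^{\tau-1}\Pi^ig^{\tau-1-i}
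\]
vanishes at $a$ to order at least $\tau+1$. Raising to the power $q$ gives $\mult(\Pi^{s^-}-g^{s^-},a)\ge s$. Thus $g^{s^-}$ has the required degree, and has agreement at least $\alpha$ with the received word $\Enc(\Pi^{s^-})$. This word does not depend on $u$.

We check that there are enough distinct polynomials $g^{s^-}$. At a root of $\chi-1$, we have $g'=\Pi'=-1$. At a root of $\omega$, we have $\chi=0$, so $\omega'=1$ and $g'=-\ell\ne-1$. Therefore $g$ determines the roots of $\chi-1$. Together with $\chi(0)=0$, these determine $\chi$. Each $\chi$ comes from fewer than $p$ polynomials $u$, and each $g^{s^-}$ comes from fewer than $p$ polynomials $g$. This leaves at least $p^{t^2-3t-2}\ge n^{t/4-1}$ distinct polynomials.

For $k>1$, regard all of these polynomials, and $\Pi^{s^-}$, as polynomials in $x_1$. Degrees and agreements are unchanged.
\end{proof}

\appendix
\section{The Wronskian criterion in small characteristic}\label{app}

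\begin{proof}[Proof of Lemma~\ref{lem:wr}]
Let $g=(g_1,\dots,g_r)$. For $e\in B$, let $w(e)$ be the sum of all the base-$p$ digits of the entries of $e$. Then $|e|\le q\,w(e)$. Let $V_t\subseteq\F(x)^r$ be the $\F(x)$-span of the vectors $D^eg$ with $e\in B$ and $w(e)\le t$. It suffices to prove that $V_{r-1}=\F(x)^r$.

First, the vectors $D^eg$ with $e\in B$ span $\F(x)^r$. Indeed, each such $D^e$ is $\K$-linear. So the matrix $(D^eg_j)$ is the product of the unitriangular matrix $(D^ex^{e'})_{e,e'\in B}$ and the matrix of coordinates of the $g_j$ over $\K$. The latter has rank $r$.

Next, suppose that $V_t=V_{t+1}$. Write $D_i^b$ for the Hasse derivative of order $b$ in $x_i$. We show by induction on $j$ that $V_t$ is closed under $D_i^{p^j}$ whenever $p^j\le q$. By Lucas' theorem, each $D_i^b$ with $b<p^j$ is a nonzero scalar times a composition of operators $D_i^{p^{j'}}$ with $j'<j$. So it preserves $V_t$.

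Let $v=D^eg$ be one of the generators of $V_t$. Again by Lucas' theorem, $D_i^{p^j}v$ is zero if adding $p^j$ to $e_i$ causes a carry. Otherwise it is a multiple of a generator of $V_{t+1}=V_t$. For any $\varphi\in\F(x)$, we therefore have
\[
D_i^{p^j}(\varphi v)=\varphi\,D_i^{p^j}v+\sum_{b<p^j}\big(D_i^{p^j-b}\varphi\big)\,D_i^bv\in V_t .
\]
This completes the induction. It follows that $V_t$ contains $D^eg$ for every $e\in B$, and so $V_t=\F(x)^r$.

Since $\dim V_0=1$, and the dimension of $V_t$ increases at every step until it reaches $r$, we conclude that $V_{r-1}=\F(x)^r$.
\end{proof}

\end{document}
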